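\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rie}{\mathcal{R}}
\newcommand{\rie}{\mathcal{R}^{\mathrm{d}}}
\newcommand{\Op}{\mathcal{A}}
\newcommand{\op}{\mathcal{A}^{\mathrm{d}}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[A short proof of the STE limit for the S6V model]{A Short Proof of the Stochastic Telegraph Equation Limit\\ for the Stochastic Six Vertex Model}
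\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When corners are rare, the height fluctuation of the stochastic six vertex model converges in finite dimensional distributions to the solution of a stochastic telegraph equation. This was conjectured by Borodin and Gorin and first proved by Shen and Tsai. We give a short proof, for arbitrary Lipschitz boundary data. It rests on an exact identity that expresses the variance of the microscopic noise linearly in the square of the exponential height function.
\end{abstract}

\maketitle

\section{Introduction}
The stochastic six vertex model is a random family of up-right lines through the vertices of $\Z_{>0}^2$, with at most one line on each edge. Its parameters are $b_1,b_2\in(0,1)$ and a deterministic boundary condition, which specifies where lines enter the quadrant from the left and from below. The vertices are visited in the order
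\begin{equation}\label{eq:order}
(1,1),\ (2,1),\ (1,2),\ (3,1),\ (2,2),\ (1,3),\ \ldots
\end{equation}
A vertex that receives zero or two lines emits the same number. A single line arriving from the left goes straight with probability $b_1$ and turns up otherwise. A single line arriving from below goes straight with probability $b_2$ and turns right otherwise. The height $H(x,y)$, $(x,y)\in\Z_{\ge0}^2$, is attached to the face centered at $(x+\frac12,y+\frac12)$. It starts from $H(0,0)=0$, gains one when a line is crossed upward, and loses one when a line is crossed rightward.

The model goes back to Gwa and Spohn \cite{GS92}. For fixed weights and step boundary condition its height has Tracy--Widom fluctuations \cite{BCG16}, and under weak asymmetry it converges to the Kardar--Parisi--Zhang (KPZ) equation \cite{CGST20}. Borodin and Gorin \cite{BG19} found a hyperbolic limit in the regime
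\begin{equation}\label{eq:scaling}
b_1=e^{-\beta_1/L},\qquad b_2=e^{-\beta_2/L},\qquad L\to\infty,
\end{equation}
where $\beta_1\neq\beta_2$ are fixed positive numbers. Following their sign conventions, put
\[
q:=b_2/b_1=e^{(\beta_1-\beta_2)/L},\qquad \phi:=q^{H},\qquad m:=\Ex[\phi],\qquad u:=\phi-m.
\]
Let $\Rp:=[0,\infty)$. For a function $g$ on $\Z_{\geq0}^2$, write $g_L(x,y):=g(Lx,Ly)$, extended to $\Rp^2$ by piecewise linear interpolation. Our only assumption on the boundary condition is that, for some Lipschitz functions $\chi,\psi:\Rp\to\R$,
\begin{equation}\label{eq:bc}
\phi_L(\cdot,0)\to\chi\quad\text{and}\quad\phi_L(0,\cdot)\to\psi\qquad\text{uniformly on compact sets.}
\end{equation}
The law of large numbers \cite[Theorem~5.1]{BG19} says that $\phi_L$ then approaches the solution of the telegraph equation
\begin{equation}\label{eq:te}
\partial_{xy}\Phi+\beta_2\partial_x\Phi+\beta_1\partial_y\Phi=0
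\end{equation}
with boundary values $\chi,\psi$. This solution is
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(x,y):=\psi(0)\Rie(x,y)&+\int_0^x\Rie(x-s,y)\big(\chi'(s)+\beta_1\chi(s)\big)\,ds\\
&+\int_0^y\Rie(x,y-t)\big(\psi'(t)+\beta_2\psi(t)\big)\,dt,
\end{split}
\end{equation}
where $\psi(0)=1$ by \eqref{eq:bc}, and $\Rie$ is the Riemann function
\begin{equation}\label{eq:Rie}
\Rie(x,y):=\frac1{2\pi\mathbf{i}}\oint\exp\Big[(\beta_1-\beta_2)\Big(-\frac{x\zeta}{\zeta+\beta_2}+\frac{y\zeta}{\zeta+\beta_1}\Big)\Big]\frac{(\beta_2-\beta_1)\,d\zeta}{(\zeta+\beta_1)(\zeta+\beta_2)}.
\end{equation}
The contour is a small positively oriented circle around $-\beta_1$.

To describe the fluctuations, set
\begin{equation}\label{eq:D}
D:=(\beta_1+\beta_2)\,\partial_x\Phi\,\partial_y\Phi+\beta_2(\beta_2-\beta_1)\,\Phi\,\partial_x\Phi-\beta_1(\beta_2-\beta_1)\,\Phi\,\partial_y\Phi,
\end{equation}
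and let $U$ be the centered Gaussian field on $\Rp^2$ with
\begin{equation}\label{eq:cov}
\Ex[U(x,y)U(x',y')]=\int_0^{x\wedge x'}\!\!\int_0^{y\wedge y'}\Rie(x-s,y-t)\,\Rie(x'-s,y'-t)\,D(s,t)\,dt\,ds.
\end{equation}
We give a new proof of the following results of Shen and Tsai \cite{ST19}.

\begin{thm}\label{thm:main}
Under \eqref{eq:scaling} and \eqref{eq:bc}, $\sqrt L\,u_L\to U$ in finite dimensional distributions.
\end{thm}

\begin{cor}\label{cor:main}
Under \eqref{eq:scaling} and \eqref{eq:bc},
\[
\frac{H_L-\Ex[H_L]}{\sqrt L}\longrightarrow\frac{U}{(\beta_1-\beta_2)\Phi}\quad\text{in finite dimensional distributions.}
\]
\end{cor}

\begin{rmk}
Proposition~\ref{prop:qv} exhibits $D$ as a weak limit of nonnegative functions, so $D\ge0$ almost everywhere. Hence $U$ exists: it is the convolution of $\Rie$ with $\sqrt D\,\dot W$, where $\dot W$ is white noise on $\Rp^2$. In other words, $U$ is the mild solution of the stochastic telegraph equation $\partial_{xy}U+\beta_2\partial_xU+\beta_1\partial_yU=\sqrt D\,\dot W$ that vanishes on the axes.
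\end{rmk}

The limit was conjectured in the first version of \cite{BG19}. We know of two earlier proofs. Both start, as ours does, from the four point relation \cite[Theorem~3.1]{BG19}, which says that $\phi$ solves a discrete telegraph equation driven by martingale differences $\xi$. The martingale central limit theorem then reduces the problem to averaging the conditional variance of $\xi$. This variance contains the product $\nabla_x\phi\,\nabla_y\phi$ of discrete gradients, and the difficulty is that the rescaled gradients converge only weakly. Shen and Tsai expand each gradient by means of the Riemann function. They treat the deterministic terms by repeated summation by parts, and the random terms by estimating correlations of up to four factors of $\xi$. The later proof in \cite[Section~6]{BG19} cuts the domain into squares of side $\theta L$, uses the rarity of corners to factorize the sum over each square, and sends $L\to\infty$ and then $\theta\to0$. Lin \cite{Lin20} extended that argument to higher spin, for piecewise $C^1$ boundary data, and also proved tightness.

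In our proof the product of discrete gradients never appears. For solutions of \eqref{eq:te}, the product rule shows that $D$ is \emph{linear} in $\Phi^2$:
\begin{equation}\label{eq:linear}
D=\Op(\Phi^2),\qquad \Op:=\tfrac{\beta_1+\beta_2}{2}\,\partial_{xy}+\beta_2^2\,\partial_x+\beta_1^2\,\partial_y.
\end{equation}
The point is that \eqref{eq:linear} has an exact counterpart on the lattice, namely \eqref{eq:key} below. It is a second four point relation, for $\phi^2$ in place of $\phi$. With it all differences can be moved onto a test function, and the pointwise law of large numbers finishes the argument. No gradient expansion, fourth moment estimate or block decomposition is needed.

We have not found \eqref{eq:key} in the literature. The calculus behind \eqref{eq:linear} is familiar: it is the usual identity for the basic null form of the wave equation, and its use for weak limits of products is an elementary case of compensated compactness \cite{Tar79}. Exact identities of other kinds were used to handle gradient products in quadratic variations in the KPZ regime \cite{BeGi97,CGST20}. From \cite{BG19} we take the first four point relation, the discrete Riemann representation and the law of large numbers. All three are reproved below in the form we need, so that, elementary facts aside, only the martingale central limit theorem is quoted.

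\section{Preliminary}\label{sec:prelim}
Put $\e_i:=1-b_i$, so that $L\e_i\to\beta_i$. Let $\nabla_xg(x,y):=g(x+1,y)-g(x,y)$, and define $\nabla_y$ likewise. All bounds on lattice functions are asserted on $[0,aL]^2$, for $L\geq1$ and an arbitrary fixed $a<\infty$. The letter $c$ stands for deterministic constants that may depend on $a$ but not on $L$. As $H(0,0)=0$ and $H$ changes by at most one per step,
\begin{equation}\label{eq:apriori}
c^{-1}\le\phi\le c,\qquad|\nabla_x\phi|+|\nabla_y\phi|\le cL^{-1}.
\end{equation}

For $z\in\Z_{\ge0}^2$, let $\Ex_z$ and $\Var_z$ denote expectation and variance conditioned on all vertices that precede $z+(1,1)$ in \eqref{eq:order}. These vertices determine $\phi$ at $z$, $z+(1,0)$ and $z+(0,1)$, and sampling the vertex $z+(1,1)$ then determines $\phi(z+(1,1))$. Martingale differences indexed by $z$ always refer to this ordering. Define the noise and its conditional second moment by
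\[
\xi:=(\nabla_x\nabla_y+\e_2\nabla_x+\e_1\nabla_y)\phi,\qquad v(z):=\Ex_z[\xi(z)^2],
\]
and define the discrete analog of $\Op$ by
\[
\op:=\gamma\,\nabla_x\nabla_y+\e_2^2\,\nabla_x+\e_1^2\,\nabla_y,\qquad
\gamma:=1-\frac{2b_1b_2}{b_1+b_2}=\frac{b_1\e_2+b_2\e_1}{b_1+b_2}.
\]
Note that $L\gamma\to(\beta_1+\beta_2)/2$.

\begin{lem}\label{lem:four}
For every $z\in\Z_{\geq0}^2$,
\begin{align}
\label{eq:mean}\Ex_z[\xi(z)]&=0,\\
\label{eq:key}\Ex_z\big[\op(\phi^2)(z)\big]&=v(z).
\end{align}
Moreover,
\begin{equation}\label{eq:bounds}
|\xi(z)|\le cL^{-1},\qquad v(z)\le cL^{-3},\qquad\Var_z\big[\op(\phi^2)(z)\big]\le cL^{-5}.
\end{equation}
\end{lem}

\begin{proof}
For $r>0$ let $g:=r^{H-H(z)}$. Thus $g=\phi/\phi(z)$ if $r=q$, and $g=\phi^2/\phi(z)^2$ if $r=q^2$. When a single line enters the vertex $z+(1,1)$ and goes straight, $\nabla_x\nabla_yg(z)=0$. In all other cases $H(z+(1,1))=H(z)$, that is, $\nabla_x\nabla_yg(z)=-\nabla_xg(z)-\nabla_yg(z)$. This gives the following values at $z$.
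\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
\text{incoming lines}&\nabla_xg&\nabla_yg&\Ex_z[\nabla_x\nabla_yg]&\Var_z[\nabla_x\nabla_yg]\\ \hline
\text{none}&0&0&0&0\\
\text{left only}&0&r-1&-\e_1(r-1)&b_1\e_1(r-1)^2\\
\text{below only}&r^{-1}-1&0&-\e_2(r^{-1}-1)&b_2\e_2(r^{-1}-1)^2\\
\text{both}&r^{-1}-1&r-1&-(r^{-1}-1)-(r-1)&0
\end{array}
\]

Take $r=q$. Then \eqref{eq:mean} is immediate in the first three rows. In the fourth it reads $b_2(q^{-1}-1)+b_1(q-1)=0$, which holds because $q=b_2/b_1$. It follows that $v(z)/\phi(z)^2$ is the last column at $r=q$.

Now take $r=q^2$ to compute $\Ex_z[\op(\phi^2)(z)]/\phi(z)^2$. The definition of $\gamma$ gives
\[
\e_1-\gamma=b_1\frac{q-1}{q+1},\qquad
\e_2-\gamma=b_2\frac{q^{-1}-1}{q^{-1}+1},\qquad
\e_i^2-\gamma=\lambda b_i^2\quad\text{with }\lambda:=1-\frac{2}{b_1+b_2}.
\]
The first row yields $0$, and the other three yield
\begin{align*}
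\e_1(\e_1-\gamma)(q^2-1)&=b_1\e_1(q-1)^2,\\
\e_2(\e_2-\gamma)(q^{-2}-1)&=b_2\e_2(q^{-1}-1)^2,\\
(\e_2^2-\gamma)(q^{-2}-1)+(\e_1^2-\gamma)(q^2-1)&=\lambda(b_1^2-b_2^2)+\lambda(b_2^2-b_1^2)=0.
\end{align*}
This is again the last column at $r=q$, which proves \eqref{eq:key}.

The first bound in \eqref{eq:bounds} follows from \eqref{eq:apriori}. The other two hold because the last column is at most $cL^{-3}$ for $r\in\{q,q^2\}$, while $\phi\le c$ and $\gamma^2\le cL^{-2}$.
\end{proof}

We next solve for $\phi$ in terms of $\xi$. For $(x,y)\in\Z_{\ge0}^2$ let
\[
\rie(x,y):=\Prob\big[\mathrm{Bin}(x,\e_1)=\mathrm{Bin}(y,\e_2)\big]\in[0,1],
\]
where the two binomial variables are independent. Set $\rie:=0$ on the rest of $\Z^2$.

\begin{lem}\label{lem:rie}
For $(x,y)\in\Z_{\geq0}^2$,
\begin{align}
\label{eq:u}u(x,y)&=\sum_{i,j\ge0}\rie(x-1-i,y-1-j)\,\xi(i,j),\\
\notag m(x,y)&=\rie(x,y)+\sum_{i\ge0}\rie(x-1-i,y)\,(\nabla_x+\e_1)\phi(i,0)\\
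\label{eq:m}&\hphantom{{}=\rie(x,y)}+\sum_{j\ge0}\rie(x,y-1-j)\,(\nabla_y+\e_2)\phi(0,j).
\end{align}
If $z_L\in\Z_{\geq0}^2$ and $z_L/L\to(x,y)\in\Rp^2$, then $\rie(z_L)\to\Rie(x,y)$.
\end{lem}

\begin{proof}
As formal power series, $\sum_x\Prob[\mathrm{Bin}(x,\e_i)=k]\,s^x=(\e_is)^k(1-b_is)^{-k-1}$. Multiplying two such series and summing over $k$ gives $\sum_{x,y}\rie(x,y)s^xt^y=1/p$, where
\[
p:=(1-b_1s)(1-b_2t)-\e_1\e_2st=1-b_1s-b_2t+(b_1+b_2-1)st.
\]
Let $F:=\sum_{x,y}\phi(x,y)s^xt^y$. The coefficients of $1$, $s^{i+1}$, $t^{j+1}$ and $s^{i+1}t^{j+1}$ in $pF$ are, respectively,
\[
1,\qquad(\nabla_x+\e_1)\phi(i,0),\qquad(\nabla_y+\e_2)\phi(0,j),\qquad\xi(i,j).
\]
So $F=p^{-1}\cdot pF$ says that $\phi$ is the sum of the right sides of \eqref{eq:u} and \eqref{eq:m}. The former has mean zero and the latter is deterministic, which proves both formulas.

In \eqref{eq:Rie} substitute $w=\frac{\beta_2(\zeta+\beta_1)}{\beta_1(\zeta+\beta_2)}$, which winds once around $0$ in the positive direction. We get
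\[
\Rie(x,y)=\frac1{2\pi\mathbf{i}}\oint e^{\beta_1x(w-1)}\,e^{\beta_2y(w^{-1}-1)}\,\frac{dw}{w}
=\Prob\big[\mathrm{Poi}(\beta_1x)=\mathrm{Poi}(\beta_2y)\big],
\]
with independent Poisson variables. (This is the classical Bessel function formula for $\Rie$.) The last assertion is therefore the Poisson limit theorem.
\end{proof}

To pass to the continuum we use the step functions $\hat g(x,y):=g(\lfloor Lx\rfloor,\lfloor Ly\rfloor)$. On functions of real variables, $\nabla_x$ and $\nabla_y$ denote forward differences with step $1/L$, so that they commute with the map $g\mapsto\hat g$.

Let $d\in\{1,2\}$ and let $G_L$ be random functions on $\Rp^d$. We call the family \emph{locally bounded} if $|G_L|\le c$ on $[0,a]^d$ for each $a$. For a deterministic distribution $G$, we write $G_L\wto G$ if $\int fG_L\to\langle G,f\rangle$ in $L^1(\Prob)$ for every $f\in C_c^\infty((0,\infty)^d)$.

\begin{lem}\label{lem:weak}
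Let $G_L$ be locally bounded, and let $G$ be a deterministic, locally bounded function.
\begin{enumerate}
\item[(a)] Suppose $G_L\to G$ in probability at every point. Then $G_L\wto G$ and $L\nabla_xG_L\wto\partial_xG$. If $d=2$, then also $L\nabla_yG_L\wto\partial_yG$ and $L^2\nabla_x\nabla_yG_L\wto\partial_{xy}G$.
\item[(b)] Suppose $G_L\wto G$. If $K_L\to K$ in $L^1([0,a]^d)$ are deterministic, then $\int_{[0,a]^d}K_LG_L\to\int_{[0,a]^d}KG$ in $L^1(\Prob)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Shifting the integration variable moves the difference quotients onto $f$. There they converge uniformly to the corresponding derivatives, with supports in a fixed compact set. On that set $\Ex\int|G_L-G|\to0$ by bounded convergence.

(b) For $f\in C_c^\infty((0,a)^d)$, the two integrals differ by at most $c\|K_L-f\|_1+c\|K-f\|_1+|\int f(G_L-G)|$. Take expectations, let $L\to\infty$, and then let $f\to K$ in $L^1$.
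\end{proof}

\begin{lem}\label{lem:lln}
We have $\Ex[u^2]\le cL^{-1}$. At every point of $\Rp^2$, $\hat m\to\Phi$, and $\hat\phi\to\Phi$ in probability. The function $\Phi$ is positive and locally Lipschitz, and it satisfies \eqref{eq:te} in the sense of distributions.
\end{lem}

\begin{proof}
The sum \eqref{eq:u} has at most $cL^2$ nonzero terms. By Lemma~\ref{lem:four} they are orthogonal, with second moments at most $cL^{-3}$. Hence $\Ex[u^2]\le cL^{-1}$.

At the point $(\lfloor Lx\rfloor,\lfloor Ly\rfloor)$, the first sum in \eqref{eq:m} equals
\[
\int_0^x\rie\big(\lfloor Lx\rfloor-1-\lfloor Ls\rfloor,\lfloor Ly\rfloor\big)\cdot(L\nabla_x+L\e_1)\hat\phi(s,0)\,ds.
\]
The first factor converges boundedly to $\Rie(x-s,y)$ for $s<x$. The second is locally bounded by \eqref{eq:apriori}, and converges to $\chi'+\beta_1\chi$ in the sense of $\wto$ by \eqref{eq:bc} and Lemma~\ref{lem:weak}(a). By Lemma~\ref{lem:weak}(b), the integral tends to the first integral in \eqref{eq:Phi}. The other sum is symmetric, so $\hat m\to\Phi$. Together with the bound on $u$, this gives $\hat\phi\to\Phi$ in probability.

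Since $m$ inherits the bounds \eqref{eq:apriori}, its limit $\Phi$ is positive and locally Lipschitz. Finally, $\Ex[\xi]=0$ means that $L^2(\nabla_x\nabla_y+\e_2\nabla_x+\e_1\nabla_y)\hat m=0$, and Lemma~\ref{lem:weak}(a) turns this into \eqref{eq:te}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the following special case of the martingale central limit theorem.

\begin{thm}[{\cite[Theorem~35.12]{Bil95}}]\label{thm:clt}
For each $L$, let $(Y_{L,n})_n$ be a finite martingale difference sequence with respect to a filtration $(\mathcal F_{L,n})_n$. Suppose that $|Y_{L,n}|\le\delta_L$ for constants $\delta_L\to0$, and that $\sum_n\Ex[Y_{L,n}^2\mid\mathcal F_{L,n-1}]$ converges in $L^1(\Prob)$ to a constant $\sigma^2$. Then $\sum_nY_{L,n}$ converges in law to $N(0,\sigma^2)$.
\end{thm}

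\noindent
(The reference assumes $\sigma>0$. If $\sigma=0$, the sum tends to zero in $L^2(\Prob)$.) The hypothesis on conditional variances will come from the next proposition, which is proved in Section~\ref{sec:qv}.

\begin{prop}\label{prop:qv}
As $L\to\infty$, we have $L^3\hat v\wto D$.
\end{prop}

Fix $(x_1,y_1),\ldots,(x_n,y_n)\in[0,a]^2$ and $\theta_1,\ldots,\theta_n\in\R$. By \eqref{eq:apriori}, $|u_L-\hat u|\le cL^{-1}$ on $[0,a]^2$. So, by the Cram\'er--Wold device, it suffices to show that
\[
M:=\sqrt L\sum_{\ell}\theta_\ell\,\hat u(x_\ell,y_\ell)\quad\text{converges in law to}\quad\sum_\ell\theta_\ell\,U(x_\ell,y_\ell).
\]
By \eqref{eq:u},
\[
M=\sum_{z\in\Z_{\geq0}^2}\sqrt L\,k(z)\,\xi(z),\qquad
k(i,j):=\sum_\ell\theta_\ell\,\rie\big(\lfloor Lx_\ell\rfloor-1-i,\lfloor Ly_\ell\rfloor-1-j\big).
\]
The function $\hat k$ is deterministic, bounded by $\sum_\ell|\theta_\ell|$, and supported in $[0,a]^2$. By Lemma~\ref{lem:rie} it converges almost everywhere to
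\[
K(s,t):=\sum_\ell\theta_\ell\,\Rie(x_\ell-s,y_\ell-t)\,\ind_{\{s<x_\ell,\ t<y_\ell\}},
\]
so $\hat k^2\to K^2$ in $L^1$. By Lemma~\ref{lem:four}, the summands of $M$ are martingale differences bounded by $cL^{-1/2}$, and $L^3\hat v$ is locally bounded. Also $D$ is locally bounded, by Lemma~\ref{lem:lln}. Proposition~\ref{prop:qv} and Lemma~\ref{lem:weak}(b) now show that the sum of the conditional variances satisfies
\[
\sum_zL\,k(z)^2\,v(z)=\int_{[0,a]^2}\hat k^2\cdot L^3\hat v\ \longrightarrow\ \int_{[0,a]^2}K^2D\qquad\text{in }L^1(\Prob).
\]
By \eqref{eq:cov}, the limit is the variance of $\sum_\ell\theta_\ell U(x_\ell,y_\ell)$. Theorem~\ref{thm:clt} gives the required convergence.\qed

\subsection{Proof of Corollary~\ref{cor:main}}
Both $\phi$ and $m$ lie in $[c^{-1},c]$, so $\log\phi=\log m+u/m+\rho$ with $|\rho|\le cu^2$. As $(\beta_1-\beta_2)H=L\log\phi$, we obtain
\[
(\beta_1-\beta_2)\,\frac{\hat H-\Ex[\hat H]}{\sqrt L}=\frac{\sqrt L\,\hat u}{\hat m}+\sqrt L\,\big(\hat\rho-\Ex[\hat\rho]\big).
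\]
At any fixed point, Lemma~\ref{lem:lln} shows that $\hat m\to\Phi>0$ and that the last term is $O(L^{-1/2})$ in $L^1(\Prob)$. Since $|H_L-\hat H|\le2$ and $|u_L-\hat u|\leq cL^{-1}$, the corollary follows from Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:qv}}\label{sec:qv}
Put $\eta:=\op(\phi^2)-v$, so that
\begin{equation}\label{eq:split}
L^3\hat v=\Big(L\gamma\cdot L^2\nabla_x\nabla_y+(L\e_2)^2\cdot L\nabla_x+(L\e_1)^2\cdot L\nabla_y\Big)(\hat\phi^2)-L^3\hat\eta.
\end{equation}
The functions $\hat\phi^2$ are locally bounded, and by Lemma~\ref{lem:lln} they converge to $\Phi^2$ in probability at every point. By Lemma~\ref{lem:weak}(a), the first term on the right of \eqref{eq:split} converges to $\Op(\Phi^2)$ in the sense of $\wto$.

By \eqref{eq:key} the variables $\eta(z)$ are martingale differences, and by \eqref{eq:bounds} we have $\Ex[\eta(z)^2]\le cL^{-5}$. Given $f\in C_c^\infty((0,a)^2)$, let $f_z$ be its integral over the square $L^{-1}(z+[0,1)^2)$. Then $|f_z|\le L^{-2}\|f\|_\infty$, and at most $cL^2$ of the $f_z$ are nonzero. Orthogonality gives
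\[
\Ex\Big[\Big(\int f\cdot L^3\hat\eta\Big)^2\Big]=L^6\sum_zf_z^2\,\Ex[\eta(z)^2]\le c\,\|f\|_\infty^2\,L^{6+2-4-5}=c\,\|f\|_\infty^2\,L^{-1}.
\]
Hence $L^3\hat v\wto\Op(\Phi^2)$.

It remains to verify \eqref{eq:linear} in the sense of distributions. By Lemma~\ref{lem:lln}, $\Phi$ is locally Lipschitz, and $\partial_x\Phi$ has the locally bounded weak $y$-derivative $-\beta_2\partial_x\Phi-\beta_1\partial_y\Phi$. The product rule therefore applies to $\Phi\cdot\partial_x\Phi$, as one sees by mollifying the first factor. It gives
\[
\tfrac12\partial_{xy}(\Phi^2)=\partial_y(\Phi\,\partial_x\Phi)=\partial_x\Phi\,\partial_y\Phi-\beta_2\Phi\,\partial_x\Phi-\beta_1\Phi\,\partial_y\Phi.
\]
Consequently
\[
\Op(\Phi^2)=(\beta_1+\beta_2)\big(\partial_x\Phi\,\partial_y\Phi-\beta_2\Phi\,\partial_x\Phi-\beta_1\Phi\,\partial_y\Phi\big)+2\beta_2^2\,\Phi\,\partial_x\Phi+2\beta_1^2\,\Phi\,\partial_y\Phi,
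\]
which is the function $D$ of \eqref{eq:D}.\qed

\end{document}
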